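\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The Hasse principle for octahedral Fermat equations]{The Hasse principle fails for almost all octahedral Fermat equations with a given cubic coefficient}
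\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for each fixed $B$, $100\%$ of the everywhere locally soluble equations $Ax^2+By^3+Cz^4=0$ have no solution in coprime integers. The same holds for squarefree $ABC$ when all three coefficients vary, with $|A|\le T$ and with $|B|,|C|$ up to a small power of $T$. In that case the proportion of soluble equations is at most $(\log T)^{-(2-\sqrt2)+o(1)}$. When $A=1$ the opposite happens: under squarefreeness and congruence hypotheses we give an exact criterion for solubility, and we deduce that $100\%$ of the locally soluble equations are soluble.
\end{abstract}

\maketitle

\section{Introduction}

Duque-Rosero, Keyes, Kobin, Roy, Sankar, and Wang~\cite{DKK} recently proved that a positive proportion of the locally soluble generalized Fermat equations $x^2+By^2=Cz^3$ are soluble. In this paper we take up the question of how often the Hasse principle holds for the \emph{octahedral} Fermat equation
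\begin{equation}\label{eq:main}
Ax^2+By^3+Cz^4=0,\qquad A,B,C\in\Z\smallsetminus\{0\}.
\end{equation}

\begin{theorem}\label{thm:fixedB}
Fix $B\neq0$, and order the pairs $(A,C)$ by $\max(|A|,|C|)$. Then a positive proportion of the equations \eqref{eq:main} are locally soluble, but $0\%$ of them are soluble.
\end{theorem}

\noindent Thus $100\%$ of the locally soluble equations are counterexamples to the Hasse principle. For instance, $Ax^2+y^3+Cz^4=0$ is locally soluble whenever $\gcd(A,C)=1$, and yet it is almost never soluble.

Here a solution $(x,y,z)$ over $\Z$ or $\Z_p$ is \emph{primitive} if $x,y,z$ generate the unit ideal. An equation is \emph{soluble} if it has a primitive solution over $\Z$, and \emph{locally soluble} if it has one over every $\Z_p$. Real solutions to \eqref{eq:main} always exist.

Equation \eqref{eq:main} is \emph{spherical}, meaning that the reciprocals of its exponents have sum greater than $1$. Beukers~\cite{Beukers} showed that the primitive solutions of a spherical equation lie in finitely many parametrized families. There may be no such family even when the equation is locally soluble, as Darmon and Granville~\cite[\S8]{DG} discovered for the exponents $(2,2,3)$. Local solubility in families has been studied for general exponents by Arango-Pi\~neros, Keyes, and Kobin~\cite{AKK}. On the global side, it is shown in \cite{DKK} that more than $0.988\%$ of the locally soluble equations $x^2+By^2=Cz^3$ are soluble. We know of no earlier result on the density of soluble equations with exponents $(2,3,4)$.

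Our second theorem lets all three coefficients vary.

\begin{theorem}\label{thm:three}
Fix a sufficiently small $\beta>0$. Among the triples $(A,B,C)$ with $ABC$ squarefree, $|A|\le T$, and $|B|,|C|\le T^\beta$, the proportion for which \eqref{eq:main} is locally soluble is $(\log T)^{-1/2+o(1)}$, while the proportion for which it is soluble is at most
\[
(\log T)^{-(2-\sqrt2)+o(1)}.
\]
\end{theorem}

\noindent Since $2-\sqrt2=0.585\ldots>\frac12$, the Hasse principle again fails $100\%$ of the time. Theorems~\ref{thm:fixedB} and~\ref{thm:three} remain true for $Ax^2+By^q+Cz^r=0$ whenever $3\mid q$, $4\mid r$, and $\gcd(q,r)=1$; see the remark after Lemma~\ref{lem:local}. This covers, for example, the hyperbolic exponents $(2,3,8)$.

The answer is reversed if we fix $A=1$, as in \cite{DKK}. Call a pair $(B,C)$ \emph{regular} if $BC$ is squarefree, $B$ is odd, $3\nmid C$, and $C\equiv1$ or $2\pmod 4$.

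\begin{theorem}\label{thm:criterion}
Let $(B,C)$ be regular. Then $x^2+By^3+Cz^4=0$ is soluble if and only if some integral ideal of norm $|B|$ is a cube in the class group of $\Q(\sqrt{-C})$.
\end{theorem}

\noindent This is the condition of Darmon and Granville for the solubility of $x^2+By^3+Cw^2=0$. The theorem therefore says that requiring $w$ to be a square creates no further obstruction.

\begin{theorem}\label{thm:holds}
Among the regular pairs with $|B|,|C|\le T$ for which $x^2+By^3+Cz^4=0$ is locally soluble, the proportion for which it is not soluble is at most $(\log T)^{-1/6+o(1)}$.
\end{theorem}

We do not treat the family in which $A$, $B$, and $C$ all have the same size. Our method would need a count of quartic fields with prescribed ramification to much larger moduli than Proposition~\ref{prop:count} allows. We also prove no lower bound matching the exponent $2-\sqrt2$.

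\subsection*{Geometric formulation}
Remove the origin from the surface \eqref{eq:main} and take the stack quotient by $\mathbb G_m$, acting with weights $(6,4,3)$. The result has an integral point exactly when \eqref{eq:main} is soluble. Over $\overline\Q$ it is a projective line with stacky points of orders $2$, $3$, and $3$, so it has genus $11/12$. Bhargava and Poonen~\cite{BP} proved the integral Hasse principle for stacky curves of genus less than $1/2$, and Santens~\cite{Santens} showed that in genus less than $1$ its failures are explained by finite \'etale descent. The curves in \cite{DKK} have cyclic geometric fundamental group, and the obstruction there lies in the class group of a quadratic order. For our curves the group is $A_4$, and the twists that arise in the descent are quartic algebras.

\subsection*{Methods}
A primitive solution of \eqref{eq:main} gives a quartic algebra whose inertia groups at the primes dividing $A$, $B$, and $C$ are generated by transpositions, $3$-cycles, and $4$-cycles, respectively. At a prime dividing $A$, only one of the two possible splitting types can occur. Heuristically, then, a locally soluble equation admits about $2^{\omega(B)-\omega(A)}$ suitable fields, where $\omega$ counts prime factors. This suggests all of our density theorems. When $B$ and $C$ are small, the heuristic can be turned into an upper bound, and this gives Theorem~\ref{thm:three}.

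In Theorem~\ref{thm:fixedB} the fields have discriminant about $AC^3$, and they are too sparse to be counted in this way. We pass instead to their cubic resolvent fields, whose ramification depends only on the product $AC$. Because $\log4>1$, a typical pair $(A,C)$ lies in a large cluster of pairs of the same size and with the same product, obtained by exchanging small primes between $A$ and $C$. Suppose that two members of a cluster have solutions with the same cubic resolvent. Subtracting the corresponding cohomology classes cancels almost all of the $4$-cycles. What remains is a quartic field of small discriminant with very unlikely splitting behavior, and we show that such fields are rare. So each cubic field typically accounts for at most one member of a cluster, and there are too few cubic fields.

The strategy of showing that few members of a large cluster of equations are soluble was used for Thue equations by Akhtari and Bhargava~\cite{AB}, and for cubic index form equations by Alp\"oge, Bhargava, and Shnidman~\cite{ABS}. Our estimates for divisors are of the kind developed in~\cite{HT}.

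For Theorem~\ref{thm:criterion}, we parametrize solutions of $x^2+By^3+Cw^2=0$, so that $w$ becomes a binary cubic form. We then show that this form represents a square, using Hecke's theorem on the different and the Armitage--Fr\"ohlich inequality.

\subsection*{Contents}
In \S\ref{sec:fields} we bound the number of cubic and quartic fields with prescribed splitting types. In \S\ref{sec:quartic} we attach a quartic algebra to a solution and determine its local behavior. Theorems~\ref{thm:fixedB} and~\ref{thm:three} are proved in \S\ref{sec:fixedB} and \S\ref{sec:three}, and Theorems~\ref{thm:criterion} and~\ref{thm:holds} in \S\ref{sec:A1}. An estimate on products of two integers, needed in \S\ref{sec:fixedB}, is proved in \S\ref{sec:aux}.

\section{Preliminaries on cubic and quartic fields}\label{sec:fields}

Throughout, $\tau$ is the divisor function, $o(1)$ refers to $T\to\infty$, and
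\[
\LL=\log T,\qquad \ell=\log\log T,\qquad P_1=T^{1/\ell^2}.
\]
Note that $\log P_1=\LL^{1+o(1)}$. We use Shiu's bound~\cite{Shiu}: uniformly for multiplicative $f$ with $0\le f\le1$, for $k\le T^{1/2}$, and for $\gcd(a,k)=1$,
\begin{equation}\label{eq:shiu}
\sum_{\substack{n\le T\\ n\equiv a\ (\mathrm{mod}\ k)}}f(n)\ll\frac{T}{\varphi(k)\LL}\exp\Bigl(\sum_{p\le T}\frac{f(p)}p\Bigr).
\end{equation}

A prime has \emph{type} $\sigma=(f_1^{e_1}f_2^{e_2}\cdots)$ in an \'etale $\Q$-algebra if the primes above it have residue degrees $f_i$ and ramification indices $e_i$. In degree $3$ or $4$, a prime $p>3$ of type $\sigma$ divides the discriminant to the power $\delta(\sigma)=\sum(e_i-1)f_i$. We need only the following types, to which we assign weights:
\[
\rho(111)=\tfrac16,\quad\rho(3)=\tfrac13,\quad\rho(1^21)=1;\qquad
\rho(1^211)=\rho(1^22)=\tfrac12,\quad\rho(1^31)=\rho(1^4)=1 .
\]

\begin{proposition}\label{prop:count}
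There is an absolute constant $\eta>0$ with the following property. Let $n\in\{3,4\}$, and let $S$ be a finite set of primes containing $2$ and $3$. Let $U\ge16$ and $1\le P\le U^\eta$. Let $k\le U^\eta$ be squarefree and prime to $S$, and for each $p\mid k$ let $\sigma_p$ be one of the above types in degree $n$. Consider the $S_n$-fields $K$ of degree $n$ such that
\begin{enumerate}
\item each $p\mid k$ has type $\sigma_p$ in $K$;
\item each $p\le P$ with $p\notin S$ and $p\nmid k$ is unramified in $K$;
\item the part of $|\Disc K|$ prime to $k$ and to $S$ is at most $U$.
\end{enumerate}
The number of such fields is
\[
\ll_S\frac{U(\log\log U)^{O(1)}}{\log 2P}\prod_{p\mid k}\rho(\sigma_p).
\]
\end{proposition}

\begin{proof}
Let $W$ be the space of binary cubic forms if $n=3$, and the space of pairs of ternary quadratic forms if $n=4$. Let $\Gamma$ be $\GL_2(\Z)$ or $\GL_2(\Z)\times\GL_3(\Z)$, respectively. We use two known facts.

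First, $\OO_K$ corresponds to a $\Gamma$-orbit on $W(\Z)$ of the same discriminant, and the type of $p$ in $K$ can be read off from the reduction of the orbit modulo $p$. The elements of $W(\F_p)$ of type $\sigma$ have density $\mu_p(\sigma)=\rho(\sigma)p^{-\delta(\sigma)}(1+O(1/p))$. Those of discriminant zero have density $\nu_p=1/p+O(1/p^2)$, and $\nu_p<1$. See \cite{BST} and \cite[\S4]{HCL}.

Second, there are constants $c_n,\kappa,\theta>0$ such that the following holds for every $N$ and every $\Gamma$-invariant set $\Sigma\subset W(\Z/N\Z)$, of density $\mu$ say. The number of orbits that have absolute discriminant at most $Z$, reduce into $\Sigma$, and correspond to orders in $A_n$- or $S_n$-fields is
\[
c_n\mu Z+O(N^\kappa Z^{1-\theta}).
\]
See \cite{BBP,BST} for $n=3$, and \cite[Lemmas 4.9--4.10 and Theorem 4.11]{BBP} for $n=4$.

The exponent of a prime in $\Disc K$ is bounded, so our fields satisfy
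\[
|\Disc K|\le Z:=c_S\,U\prod_{p\mid k}p^{\delta(\sigma_p)}\le c_S\,U^{1+3\eta}
\]
for a constant $c_S$. Take the orbits as above that have type $\sigma_p$ at each $p\mid k$, and apply Selberg's sieve to their discriminants with the primes in (2). The number of fields is then
\[
\ll Z\prod_{p\mid k}\mu_p(\sigma_p)\prod_{\substack{p\le P\\ p\notin S,\ p\nmid k}}(1-\nu_p)+\sum_{e\le P^2}3^{\omega(e)}(ke)^\kappa Z^{1-\theta}.
\]
The first term satisfies the stated bound, since $\prod_{p\mid k}(1+O(1/p))\ll(\log\log U)^{O(1)}$. The second is $O_S(U^{1-\theta/2})$ if $\eta$ is small. This suffices, because the stated bound is $U^{1-o(1)}$ as $U\to\infty$.
\end{proof}

\section{Construction of quartic algebras from primitive solutions}\label{sec:quartic}

If $p^2\nmid ABC$ and $(x,y,z)$ is a primitive solution over $\Z_p$, then $p$ divides at most one of $x,y,z$. Indeed, if it divided two, then $p^2$ would divide the remaining term of \eqref{eq:main}, and so $p$ would divide the third. We use this repeatedly.

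\begin{lemma}\label{lem:local}
Let $p$ be a prime.
\begin{enumerate}
\item If $p\nmid AB$, or $p\nmid BC$, or $-AC$ is the square of a $p$-adic unit, then \eqref{eq:main} has a primitive solution over $\Z_p$.
\item If $p$ is odd, $p\mid B$, $p^2\nmid ABC$, and \eqref{eq:main} has a primitive solution over $\Z_p$, then $\leg{-AC}p=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p\nmid AB$, take $z=0$ and let $x$ and $y$ be suitable powers of $-B/A$; this is possible because the exponents of $x$ and $y$ are coprime. The case $p\nmid BC$ is the same, with $x=0$. In the third case take $y=0$ and $z=1$. In (2) we have $p\nmid xz$ and $Ax^2\equiv-Cz^4\pmod p$.
\end{proof}

Part (1) holds, with the same proof, for the exponents $(2,q,r)$ when $3\mid q$, $4\mid r$, and $\gcd(q,r)=1$. Moreover, a primitive solution with these exponents gives one of \eqref{eq:main}. The lower bounds in Theorems~\ref{thm:fixedB} and~\ref{thm:three} will use only (1), so both theorems extend to these exponents.

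To a primitive integer solution of \eqref{eq:main} we attach the trinomial
\[
g(t)=t^4+4B^2Cz\,t-3B^3Cy,\qquad \Disc g=2^83^3AB^8C^3x^2 .
\]
This is an explicit form of the descent along the octahedral covering of the line used in \cite{DG,Beukers}. If $x\neq0$, then $Q=\Q[t]/(g)$ is an \'etale quartic algebra.

\begin{lemma}\label{lem:types}
Let $p>3$ be a prime with $p^2\nmid ABC$. If $p\mid BC$, then $x\ne0$. If $x\neq0$, then:
\begin{enumerate}
\item if $p\nmid ABC$, then $p$ is unramified in $Q$;
\item if $p\mid A$, then $p$ has type $(1^211)$ or $(1^22)$, according as $\leg{-2}p=1$ or $-1$;
\item if $p\mid B$, then $p$ has type $(1^31)$;
\item if $p\mid C$, then $p$ has type $(1^4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p\mid C$, then $p\nmid xy$ and $g$ is Eisenstein. If $p\mid B$, then $p\nmid xz$, and the Newton polygon shows that $g$ has exactly three roots of valuation $2/3$. If $p\nmid ABCx$, then $p\nmid\Disc g$.

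In the remaining case $p\nmid BC$ and $p\mid Ax$, so $p\nmid yz$. Then $g$ has a nonzero multiple root $r$ modulo $p$, whence
\[
g\equiv t^4-4r^3t+3r^4=(t-r)^2(t^2+2rt+3r^2)\pmod p.
\]
These two factors are coprime, so they lift to a factorization $g=g_1g_2$ over $\Z_p$. We have $\Disc g_2\equiv-8r^2\pmod p$, and hence $v_p(\Disc g_1)=v_p(A)+2v_p(x)$. This gives (1) and (2).
\end{proof}

We next compare quartic algebras with the same cubic resolvent. Write $S_4=V\rtimes S_3$, where $V$ is the Klein four-group. For each $S_3$-cubic field $L$, fix a corresponding surjection $\psi_L$ from the absolute Galois group of $\Q$ onto $S_3$. Let $V_L$ denote $V$ with the resulting Galois action. The lifts of $\psi_L$ to $S_4$, up to conjugation by $V$, are parametrized by $H^1(\Q,V_L)$. Thus every class $w$ in this group gives a quartic algebra $Q_w$, and every quartic algebra with cubic resolvent $L$ arises in this way. If $w\ne0$, then $Q_w$ is an $S_4$-field, because $V_L$ is irreducible and all complements to $V$ in $S_4$ are conjugate under $V$.

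\begin{lemma}\label{lem:difference}
Let $w,w^*\in H^1(\Q,V_L)$, and let $p>3$.
\begin{enumerate}
\item If $p$ is unramified in $Q_w$ and $Q_{w^*}$, then it is unramified in $Q_{w-w^*}$.
\item Suppose that $p$ has type $(1^21)$ in $L$. Then it has type $(1^211)$, $(1^22)$, or $(1^4)$ in $Q_{w-w^*}$. If $p$ has the same type $\sigma$ in $Q_w$ and $Q_{w^*}$, then the last case does not occur. If moreover $\sigma\ne(1^4)$, then the first case occurs.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), both cocycles vanish on inertia, as does $\psi_L$. In (2), the decomposition group acts through a transposition, say $(12)$, which interchanges two nonzero elements of $V$. By Shapiro's lemma, $H^1(\Q_p,V_L)\simeq H^1(F,\Z/2\Z)$ for a quadratic extension $F$ of $\Q_p$. This group has order $4$, and its unramified subgroup has order $|H^0(\Q_p,V_L)|=2$.

Under any lift of $\psi_L$, inertia is generated by a transposition or by a $4$-cycle. The first case occurs exactly when the local class is unramified. The decomposition group is then conjugate to $\langle(12)\rangle$ if the class is zero, and to $\langle(12),(34)\rangle$ otherwise. So the zero class has type $(1^211)$, the other unramified class has type $(1^22)$, and the two ramified classes have type $(1^4)$. All the assertions of (2) follow.
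\end{proof}

\section{Proof of Theorem \ref{thm:fixedB}}\label{sec:fixedB}

Suppose that $A$ and $C$ are prime to each other and to $2B$, and that $A+C\equiv0\pmod{8B}$. Then \eqref{eq:main} is locally soluble by Lemma~\ref{lem:local}. These pairs have positive density, which proves the first assertion.

For an arbitrary pair $(A,C)$, let $a$ and $c$ be the parts of $A$ and $C$, signs included, that are supported on the primes $p$ with $p\mid 6B$ or $p^2\mid AC$. At most $T^2/|ac|$ pairs with $|A|,|C|\le T$ give a particular $(a,c)$, and the sum of $1/|ac|$ over all possible $(a,c)$ converges. We may therefore fix $(a,c)$. Let $S$ be the set of primes dividing $6Bac$, and write $A=am$ and $C=cn$. From now on a \emph{pair} is a pair of integers $1\le m,n\le T$ with $mn$ squarefree and prime to $S$. We must show that only $o(T^2)$ pairs give soluble equations. Implied constants may depend on $S$.

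Put $\alpha=1/1000$ and $P_0=\exp(\LL^\alpha)$. Call a prime \emph{small} if $p\le P_0$, \emph{medium} if $P_0<p\le P_1$, and \emph{large} if $p>P_1$. For squarefree $d$, write $d=d_0d_1d_2$ for the factorization into small, medium, and large parts. Call a pair \emph{typical} if
\[
|\omega(m_0)-\alpha\ell|\le\ell^{2/3},\qquad|\omega(m_1)-(1-\alpha)\ell|\le\ell^{2/3},\qquad\omega(m_2)\le\ell^{2/3},
\]
and likewise for $n$. By the Tur\'an--Kubilius inequality, all but $o(T^2)$ pairs are typical. Call $d$ \emph{typical} if $d=mn$ for some typical pair. In that case
\begin{equation}\label{eq:typical}
\begin{gathered}
\tau(d)=\LL^{\log4+o(1)},\qquad\tau(d_0)=\LL^{\alpha\log4+o(1)},\qquad\tau(d_2)=\LL^{o(1)},\\
d_0\le P_0^{3\ell},\qquad d_0d_1\le T^{3/\ell}.
\end{gathered}
\end{equation}
Call a set $\DD$ of typical integers \emph{sparse} if $\sum_{d\in\DD}\tau(d)\ll T^2\LL^{1-\varepsilon}$ for some fixed $\varepsilon>0$. By Proposition~\ref{prop:products} in \S\ref{sec:aux}, only $o(T^2)$ pairs have their product in a given sparse set.

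For each soluble typical pair, fix a primitive solution. Since $n>1$, Lemma~\ref{lem:types} shows that its quartic algebra $Q$ is \'etale, and that the Galois group of $Q$ contains a $4$-cycle. So either the cubic resolvent of $Q$ is an $S_3$-field, or the Galois group lies in a dihedral group $D_4$ of order $8$.

\begin{lemma}\label{lem:dihedral}
The dihedral case occurs for only $o(T^2)$ pairs.
\end{lemma}

\begin{proof}
The two transpositions in $D_4$ generate the kernel of a quadratic character, which is nontrivial on $4$-cycles. By Lemma~\ref{lem:types}, the corresponding quadratic field is ramified outside $S$ exactly at the primes dividing $n$, and it is split at the primes dividing $m$. It is therefore $\Q(\sqrt{en})$, where $e$ lies in a finite set depending only on $S$, and $\leg{en}p=1$ for all $p\mid m$.

Fix $e$. For $p\notin S$, the conditions $p\mid m$ and $\leg{en}p=-1$ define a subset of $\Z^2$ of density $(p-1)/2p^2$, which our pairs avoid. These conditions are independent for different $p$, and the sum of the densities diverges.
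\end{proof}

Let $d$ be typical, and consider fields unramified at all primes outside $S$ that do not divide $d$. We say that such a cubic field is \emph{attached to $d$} if every $p\mid d$ has type $(1^21)$. We say that such an $S_4$-quartic field is \emph{attached to $d$} if every $p\mid d_1d_2$ has type $(1^211)$ or $(1^22)$, and every $p\mid d_0$ has type $(1^211)$, $(1^22)$, or $(1^4)$. Let $N_3(d)$ and $N_4(d)$ be the numbers of cubic and quartic fields attached to $d$. A field is attached to at most one $d$.

Fix $d_0$, $d_1$, and a type $\sigma_p$ for each $p\mid d_0d_1$. By \eqref{eq:typical}, we may apply Proposition~\ref{prop:count} with $k=d_0d_1$, $P=P_1$, and $U=T^2/k$. As $d_2$ varies, the total number of attached fields with these types is thus
\begin{equation}\label{eq:attached}
\ll\frac{T^2\LL^{-1+o(1)}}{d_0d_1}\prod_{p\mid d_0d_1}\rho(\sigma_p).
\end{equation}
Summing over the types and over $d_0$ and $d_1$, we obtain
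\begin{align}
\sum_{d\text{ typical}}\tau(d)N_3(d)&\ll T^2\LL^{-1+o(1)}\prod_{p\le P_1}\Bigl(1+\frac2p\Bigr)\ll T^2\LL^{1+o(1)},\label{eq:N3}\\
\sum_{d\text{ typical}}\tau(d)N_4(d)&\ll T^2\LL^{-1+o(1)}\prod_{p\le P_0}\Bigl(1+\frac4p\Bigr)\prod_{P_0<p\le P_1}\Bigl(1+\frac2p\Bigr)\ll T^2\LL^{1+2\alpha+o(1)}.\label{eq:N4}
\end{align}

Call a typical pair \emph{special} if there is a quartic field attached to $mn$ in which every prime dividing $m_1$ has type $(1^211)$.

\begin{lemma}\label{lem:special}
There are only $o(T^2)$ special pairs.
\end{lemma}

\begin{proof}
Call a quartic field attached to $d$ \emph{biased} if more than $(\frac12+\frac1{40})\omega(d_1)$ of the primes dividing $d_1$ have type $(1^211)$. The $2^{\omega(d_1)}$ choices of types at these primes all have the same weight in \eqref{eq:attached}. By Hoeffding's inequality, the proportion of them that are biased is at most
\[
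\exp(-\omega(d_1)/800)=\LL^{-(1-\alpha)/400+o(1)}.
\]
So biased fields contribute $\ll T^2\LL^{1+2\alpha-(1-\alpha)/400+o(1)}$ to \eqref{eq:N4}. Since $2\alpha<(1-\alpha)/400$, the integers $d$ having a biased field form a sparse set, and we discard them.

Now fix $d$ and an unbiased field attached to it. We count the typical pairs with $mn=d$ that this field makes special. The primes dividing $m_1$ are among the primes $p\mid d_1$ of type $(1^211)$. There are at most $2\ell$ of the latter, and the number of them not dividing $m_1$ is at most
\[
\tfrac{21}{40}\,\omega(d_1)-\omega(m_1)\le0.06\,\ell
\]
for large $T$. Hence there are at most $(2e/0.06)^{0.06\ell}\le\LL^{0.28}$ choices for $m_1$, where $e=2.718\ldots$\,. There are at most $\tau(d_0d_2)=\LL^{\alpha\log4+o(1)}$ choices for $m_0m_2$. Finally, $\sum_dN_4(d)\ll T^2\LL^{1+2\alpha-\log4+o(1)}$ by \eqref{eq:typical} and \eqref{eq:N4}. The number of remaining special pairs is therefore
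\[
\ll T^2\LL^{1+2\alpha-\log4+0.28+\alpha\log4+o(1)}\ll T^2\LL^{-1/10}.\qedhere
\]
\end{proof}

By \eqref{eq:N3}, the typical $d$ with $N_3(d)>\LL^{\alpha/4}$ form a sparse set. It remains to count the set $\mathcal P$ of soluble typical pairs that are not special, that satisfy $N_3(mn)\le\LL^{\alpha/4}$, and whose cubic resolvent is an $S_3$-field $L$. By Lemma~\ref{lem:types}, this field $L$ is attached to $mn$.

\begin{lemma}\label{lem:injective}
A pair in $\mathcal P$ is determined by $L$ and the triple $(m_0n_0,\,m_1m_2,\,n_1n_2)$.
\end{lemma}

\begin{proof}
Suppose that distinct pairs $(m,n)$ and $(m^*,n^*)$ in $\mathcal P$ have the same field and the same triple. They have the same product $d$, and their quartic algebras are $Q_w$ and $Q_{w^*}$ for some $w,w^*\in H^1(\Q,V_L)$. Some small prime divides exactly one of $m$ and $m^*$. It has different types in the two algebras, so $w\neq w^*$ and $Q_{w-w^*}$ is an $S_4$-field.

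By Lemma~\ref{lem:types}, every $p\mid d_1d_2$ has the same type in $Q_w$ as in $Q_{w^*}$, and this type is not $(1^4)$ if $p\mid m$. Lemma~\ref{lem:difference} now shows that $Q_{w-w^*}$ is attached to $d$, and that every $p\mid m_1$ has type $(1^211)$ in it. Thus $(m,n)$ is special, a contradiction.
\end{proof}

We finish by counting the triples. Fix $d_0=m_0n_0$ and the integer $j$ with $2^j\le m_0<2^{j+1}$. By \eqref{eq:typical}, there are $O(\ell\LL^\alpha)$ possible values of $j$. The integers $m_1m_2\le T/2^j$ and $n_1n_2\le2^{j+1}T/d_0$ have no small prime factor, and both bounds are at least $T^{1-o(1)}$. An upper bound sieve therefore leaves $O(T^2\LL^{-2\alpha}/d_0)$ choices for them. Also, by \eqref{eq:typical},
\[
\sum_{d_0}\frac1{d_0}\le\LL^{-\alpha\log4+o(1)}\sum_{d_0}\frac{\tau(d_0)}{d_0}\ll\LL^{2\alpha-\alpha\log4+o(1)},
\]
where $d_0$ runs over the small parts of typical integers. So there are at most $T^2\LL^{\alpha(1-\log4)+o(1)}$ triples. Each occurs with at most $\LL^{\alpha/4}$ fields $L$, and Lemma~\ref{lem:injective} gives
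\[
\#\mathcal P\le T^2\LL^{\alpha(5/4-\log4)+o(1)}.
\]
Since $\log4>5/4$, this is $o(T^2)$, and Theorem~\ref{thm:fixedB} follows.\qed

\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

Let $0<\beta<\min(\eta/2,1/6)$ and put $Y=T^\beta$. There are $\asymp TY^2$ triples under consideration.

We first bound the number of locally soluble triples from below. Let $B\le Y$ be positive, odd, and squarefree. There are $\gg Y/\ell$ positive squarefree $C\le Y$ prime to $B$. By Lemma~\ref{lem:local}, the equation is locally soluble if $A$ is prime to $BC$ and $-AC$ is a square modulo $B$. This condition defines $2^{-\omega(B)}\varphi(BC)$ reduced classes modulo $BC$. Since $BC\le T^{1/3}$, each class contains $\gg T/BC$ positive squarefree $A\le T$. We have $\varphi(BC)/BC\gg1/\ell$, and the sum of $2^{-\omega(B)}$ over our $B$ is $\gg Y\LL^{-1/2}$. So there are $\gg TY^2\LL^{-1/2}\ell^{-2}$ locally soluble triples.

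For the upper bounds we may fix the signs of $A,B,C$ and their factors at $2$ and $3$. Let $A',B',C'$ be the remaining positive factors, and let $A_0$ be the product of the primes $p\le P_1$ dividing $A'$. We claim that, for fixed $1\le\lambda\le2$,
\begin{equation}\label{eq:weighted}
\sum_{\text{locally soluble}}\lambda^{\omega(B')-\omega(A_0)}\ll TY^2\LL^{\lambda/2+1/\lambda-2+o(1)}.
\end{equation}
Indeed, fix $B$ and $C$. Lemma~\ref{lem:local} confines $A'$ to $2^{-\omega(B')}\varphi(B')$ reduced classes modulo $B'$. By \eqref{eq:shiu}, the sum of $\lambda^{-\omega(A_0)}$ over these classes is $\ll2^{-\omega(B')}T\LL^{1/\lambda-1+o(1)}$. The claim follows from $\sum_{B'\le Y}(\lambda/2)^{\omega(B')}\ll Y\LL^{\lambda/2-1}$. Taking $\lambda=1$ completes the count of locally soluble triples.

Now take $\lambda=\sqrt2$, so that $\lambda/2+1/\lambda-2=\sqrt2-2$. The soluble triples with $\omega(A_0)\le\omega(B')$ satisfy the required bound by \eqref{eq:weighted}. The triples with $B'=1$, or $C'=1$, or $\omega(A)>10\ell$ number $O(TY^2\LL^{-1})$, and we discard them.

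Each remaining soluble triple gives an \'etale quartic algebra. By Lemma~\ref{lem:types}, its Galois group contains a $3$-cycle and a $4$-cycle, so it is an $S_4$-field. The ramification of this field determines the triple. Fix $A_0$, $B'$, and $C'$. Then the type of every prime dividing $k=A_0B'C'$ is prescribed, and $k\le T^{2\beta+o(1)}$. By Proposition~\ref{prop:count} with $S=\{2,3\}$, $P=P_1$, and $U=T/A_0$, the number of fields is
\[
\ll\frac{T\LL^{-1+o(1)}}{2^{\omega(A_0)}A_0}.
\]
We need only sum this over $\omega(A_0)>\omega(B')$, so we may insert the factor $\lambda^{\omega(A_0)-\omega(B')}$. The total is
\[
\ll T\LL^{-1+o(1)}\prod_{p\le P_1}\Bigl(1+\frac{\lambda}{2p}\Bigr)\cdot Y\sum_{B'\le Y}\lambda^{-\omega(B')}\ll TY^2\LL^{\lambda/2+1/\lambda-2+o(1)},
\]
which proves the theorem.\qed

\section{Proof of Theorems \ref{thm:criterion} and \ref{thm:holds}: the case $A=1$}\label{sec:A1}

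Let $G=au^3+bu^2v+cuv^2+dv^3$ be an irreducible integral binary cubic form, and let $\theta$ be a root of $G(t,1)$. The cubic ring of $G$ has basis $1,\ a\theta,\ a\theta^2+b\theta$, and its discriminant is $\Disc G$. We call $G$ \emph{maximal} if this ring is the ring of integers of $\Q(\theta)$. This is a local condition. It holds at $p$ if $p^2\nmid\Disc G$, or if $G$ is equivalent over $\Z_p$ to an Eisenstein form.

The connection between square values of binary forms and square roots of the class of the inverse different appears in work of Simon~\cite{Simon} and Swaminathan~\cite{Swaminathan}. We need the following existence statement.

\begin{proposition}\label{prop:square}
If $G$ is irreducible and maximal, then $G(u,v)$ is a nonzero square for some coprime integers $u$ and $v$.
\end{proposition}

\begin{proof}
Let $L=\Q(\theta)$, let $\fd$ be its different, and put $h(t)=G(t,1)$. The traces of $\theta^i/h'(\theta)$ for $i=0,1,2,3$ are $0$, $0$, $1/a$, and $-b/a^2$. So the elements of trace zero in $L$ are the
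\[
\zeta=(u-\theta v)/h'(\theta),\qquad u,v\in\Q,
\]
and they satisfy $\Tr(a\theta\zeta)=-v$ and $\Tr((a\theta^2+b\theta)\zeta)=u$. Thus $\zeta$ is a primitive vector of the lattice $\fd^{-1}$ exactly when $u$ and $v$ are coprime integers. In that case $\Nm(\zeta\fd)=|G(u,v)|$, because $\Nm(u-\theta v)=G(u,v)/a$ and $\Nm h'(\theta)=-\Disc G/a$. Since $G$ has odd degree, it suffices to find a primitive $\zeta\in\fd^{-1}$ of trace zero such that $\zeta\fd$ is the square of an ideal.

By Hecke's theorem~\cite[Theorem 176]{Hecke}, the class of $\fd$ is a square. Write $\fd^{-1}=\epsilon\Lambda^2$, with $\epsilon\in L^\times$ and $\Lambda$ a fractional ideal. Then $\Lambda$ is a unimodular lattice for the form $\Tr(\epsilon\xi^2)$.

We may arrange that this form is indefinite. This is automatic unless $L$ is totally real. In that case we are free to multiply $\epsilon$ by any element that generates the square of an ideal. The sign vectors of such elements form the kernel of the first map in the exact sequence
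\[
\{\pm1\}^3\to\Cl^+(L)/2\Cl^+(L)\to\Cl(L)/2\Cl(L)\to0 .
\]
By the Armitage--Fr\"ohlich inequality~\cite{AF}, the $2$-ranks of the narrow and ordinary class groups differ by at most half the number of real places, and so by at most $1$. The kernel therefore has at least four elements, and we may choose $\epsilon$ to have mixed signs.

An indefinite unimodular form of rank $3$ is equivalent to $\pm(X_1^2+X_2^2-X_3^2)$. In these coordinates, the vectors
\[
\xi=(s^2-t^2,\,2st,\,s^2+t^2),\qquad\gcd(s,t)=1,\quad s\not\equiv t\pmod 2,
\]
are primitive and isotropic. For each of them, $\zeta=\epsilon\xi^2$ has trace zero and $\zeta\fd=(\xi\Lambda^{-1})^2$.

It remains to make $\zeta$ primitive. Write $p\OO_L=\prod\fp^{e_\fp}$ and put $\mathfrak j=\prod\fp^{\lceil e_\fp/2\rceil}$. Then $\zeta\in p\fd^{-1}$ if and only if $\xi\in\mathfrak j\Lambda$. If $p$ is unramified, this never happens. If $p$ is ramified, then $\Nm\mathfrak j=p^2$, so we need $\xi$ to avoid one line in $\Lambda/p\Lambda$. After interchanging $X_1$ and $X_2$ if necessary, the choice $(s,t)\equiv(1,0)\pmod2$ works at $p=2$. For odd $p$, the choices $(s,t)\equiv(1,0)$ and $(0,1)$ give independent vectors modulo $p$, so one of them works. Coprime $s$ and $t$ satisfying these finitely many congruences exist, which completes the proof.
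\end{proof}

Let $(B,C)$ be regular, and put $D=-C$ and $F=\Q(\sqrt D)$. Then $D\equiv2$ or $3\pmod4$, so $\OO_F=\Z[\sqrt D]$, and no prime dividing $B$ ramifies in $F$.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $(x,y,z)$ be a primitive solution. Then $\gcd(x,z)=1$, so $x+z^2\sqrt D$ is divisible by no rational prime. It is therefore divisible by no inert prime, by at most one of the two primes above a split prime, and by a ramified prime at most once. Its norm is $-By^3$, so ramified primes do not divide it at all. It follows that $(x+z^2\sqrt D)=\fb\fc^3$ for integral ideals $\fb$ and $\fc$ with $\Nm\fb=|B|$. Thus the class of $\fb$ is a cube.

Conversely, suppose that $\fb=\gamma\fa^3$ is an integral ideal of norm $|B|$, with $\gamma\in F^\times$ and $\fa$ a fractional ideal. Every prime dividing $B$ then splits in $F$. If $B=\pm1$, then $(1,\mp1,0)$ is a solution, so assume that $|B|>1$. Choose a basis of $\fa$, let $\xi\in\fa$ have coordinates $(u,v)$, and write
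\[
\gamma\xi^3=J(u,v)+G(u,v)\sqrt D .
\]
Then $G=(\gamma\xi^3-\bar\gamma\bar\xi^3)/2\sqrt D$ is an integral binary cubic form, and
\[
\Disc G=-27\Bigl(\frac{\Nm\gamma}{4D}\Bigr)^2\bigl(4D(\Nm\fa)^2\bigr)^3=-108DB^2.
\]
To test maximality at $p$, we identify $\fa\otimes\Z_p$ with $\OO_F\otimes\Z_p$. This replaces $\gamma$ by a generator of $\fb\otimes\Z_p$.

If $p\nmid6B$, then $p^2\nmid\Disc G$. If $p\mid B$, then $\OO_F\otimes\Z_p=\Z_p\times\Z_p$, and $G$ is equivalent to $p\epsilon_1u^3+\epsilon_2v^3$ with units $\epsilon_1,\epsilon_2$. This form is Eisenstein; in particular $G$ is irreducible. At $p=2$, the unit group of $\OO_F\otimes\Z_2$ is a pro-$2$ group, so $\gamma$ is a cube and $G$ is equivalent to $v(3u^2+Dv^2)$. Its ring is $\Z_2\times\Z_2[\sqrt{-3D}]$, which is maximal.

There remains $p=3$ when $3\nmid B$. Write $\gamma=r+s\sqrt D$, which is a $3$-adic unit. Then
\[
G=su^3+3ru^2v+3sDuv^2+rDv^3\equiv(su+rDv)^3\pmod 3 .
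\]
After a change of basis of $\fa$, we thus have $G=au^3+3bu^2v+3cuv^2+dv^3$, with integers $a,b,c,d$ such that $3\mid a$ and $3\nmid d$. If $9\nmid a$, then $G$ is Eisenstein at $3$. If $9\mid a$, put
\[
G_1(u,v)=\tfrac19G(u,3v)=\tfrac a9u^3+bu^2v+3cuv^2+3dv^3 .
\]
This form has discriminant $-12DB^2$, and its ring agrees with that of $G$ away from $3$, so it is maximal. If $3\mid u$ and $3\nmid v$, then $G_1(u,v)\equiv3dv^3\pmod9$ is not a square. So if $G_1(u,v)$ is a square with $\gcd(u,v)=1$, then $G(u,3v)$ is a square with $\gcd(u,3v)=1$.

In all cases, Proposition~\ref{prop:square} gives a primitive vector $\xi\in\fa$ with $\gamma\xi^3=x+z^2\sqrt D$ for some $x,z\in\Z$. Put $\fc=\xi\fa^{-1}$. Taking norms gives $x^2+By^3+Cz^4=0$ with $y=\pm\Nm\fc$. Suppose that a prime $p$ divides $x$, $y$, and $z$. Then $p^3\mid x^2$, so $p^2$ divides $(x+z^2\sqrt D)=\fb\fc^3$. But $\fc$ is not divisible by $p$. If $p$ is unramified, some prime above $p$ therefore divides $\fb\fc^3$ at most once. If $p$ is ramified, the prime above it divides $\fb\fc^3$ at most three times. Both are contradictions, so the solution is primitive.
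\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holds}]
By Lemma~\ref{lem:local}, a regular pair is locally soluble if and only if every $p\mid B$ splits in $F$.

We first show that there are $\gg T^2\LL^{-1/2}/\ell$ such pairs. Let $m\in(T^{1/20},T^{1/10}]$ be squarefree and prime to $6$, and put $R=T/m$. We take $B=mp$, with $p\in(R/2,R]$ prime. Let $\DD_m$ be the set of positive squarefree $D\le T$ such that $D\equiv11\pmod{12}$ and $D$ is the square of a unit modulo $m$. Then $\#\DD_m\gg2^{-\omega(m)}T/\ell$. By the Cauchy--Schwarz and P\'olya--Vinogradov inequalities,
\[
\Bigl|\sum_{D\in\DD_m}\sum_p\leg Dp\Bigr|^2\le T\sum_{D\le T}\Bigl|\sum_p\leg Dp\Bigr|^2\ll T(TR+R^3\LL)\ll T^2R^2\cdot T^{-1/20}\LL .
\]
Only $O(T)$ pairs $(D,p)$ have $p\mid D$. Hence there are $\gg2^{-\omega(m)}T^2/(m\LL\ell)$ pairs $(D,p)$ with $\leg Dp=1$, and each gives a locally soluble regular pair $(mp,-D)$. Summing over $m$ gives the lower bound.

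Now let $(B,C)$ be locally soluble, and write $p=\fp\bar\fp$ for each $p\mid B$. The number of ideals of norm $|B|$ that are cubes in $\Cl(F)$ is the average of
\[
\prod_{p\mid B}\bigl(\chi(\fp)+\chi(\fp)^{-1}\bigr)
\]
over the characters $\chi$ of $\Cl(F)/3\Cl(F)$. A factor is $2$ if $\chi(\fp)=1$, and $-1$ otherwise. By class field theory, the pairs $\{\chi,\chi^{-1}\}$ of nontrivial characters correspond to the cubic fields $K$ of discriminant $4D$. The prime $p$ has type $(111)$ in $K$ if $\chi(\fp)=1$, and type $(3)$ otherwise. Let $f_K$ be the multiplicative function, supported on squarefree integers, with $f_K(p)=1$ for type $(111)$, $f_K(p)=\frac12$ for type $(3)$, and $f_K(p)=0$ for all other types.

If the equation is insoluble, then the average vanishes by Theorem~\ref{thm:criterion}. This forces $2\sum_{\Disc K=4D}f_K(|B|)\ge1$. By \eqref{eq:shiu}, the number of locally soluble but insoluble pairs is therefore
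\[
\ll\sum_{K}\sum_{1\le B\le T}f_K(B)\ll T\LL^{-1+o(1)}\sum_K\prod_{3<p\le P_1}\Bigl(1+\frac{f_K(p)}p\Bigr),
\]
where $K$ now runs over all $S_3$-cubic fields with $|\Disc K|\le4T$. Expand the product as $\sum_kf_K(k)/k$. The mean of $\log k$ with respect to these weights is at most
\[
\sum_{p\le P_1}\frac{\log p}p=\log P_1+O(1),
\]
so the terms with $k\le P_1^3$ make up at least half of the sum. For such $k$, Proposition~\ref{prop:count} with $P=1$ and $U=4T$ gives
\[
\sum_Kf_K(k)\ll T\ell^{O(1)}\bigl(\tfrac16+\tfrac12\cdot\tfrac13\bigr)^{\omega(k)}=T\ell^{O(1)}3^{-\omega(k)} .
\]
Since $\sum_k3^{-\omega(k)}/k\ll\LL^{1/3}$, at most $T^2\LL^{-2/3+o(1)}$ locally soluble pairs are insoluble. Comparing this with the lower bound proves the theorem.
\end{proof}

\section{An auxiliary result on products of two integers}\label{sec:aux}

The following estimate was used in \S\ref{sec:fixedB} to pass from integers $d$, weighted by $\tau(d)$, to pairs $(m,n)$ in a box.

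\begin{proposition}\label{prop:products}
For every set $\DD$ of positive squarefree integers,
\[
\#\{(m,n):1\le m,n\le T,\ mn\in\DD\}\ll T\Bigl(\frac{\ell}{\LL}\sum_{d\in\DD}\tau(d)\Bigr)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $r(d)$ be the number of factorizations $d=mn$ with $m,n\le T$. By the Cauchy--Schwarz inequality, it suffices to show that the sum of $r(d)^2/\tau(d)$ over squarefree $d$ is $O(T^2\ell/\LL)$.

If $d=mn=m'n'$ is squarefree, then
\[
m=gu,\qquad n=hv,\qquad m'=gv,\qquad n'=hu,
\]
with $g,h,u,v$ pairwise coprime. By symmetry we may assume that $v\le u$. We have $g,h\le T/u$ and $\tau(d)=\tau(g)\tau(h)\tau(u)\tau(v)$. By \eqref{eq:shiu}, $\sum_{k\le X}1/\tau(k)\ll X/\sqrt{\log2X}$ for $X\ge1$. Apply this to the sums over $g$, $h$, and $v$, and then to dyadic ranges of $u$. With $J=\lfloor\log_2T\rfloor$, we find that
\[
\sum_d\frac{r(d)^2}{\tau(d)}\ll\sum_{u\le T}\frac{T^2}{u\,\tau(u)\sqrt{\log2u}\,\log(2T/u)}\ll\sum_{j=0}^J\frac{T^2}{(j+1)(J+1-j)}\ll\frac{T^2\ell}{\LL}.\qedhere
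\]
\end{proof}

\end{document}
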